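# A Volume Argument for Generalization on Product Distributions: Strong Monotonicity without Confidence Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Huang, Tang, and Zhang proved that any strongly monotone problem on an $n$-dimensional product distribution can be learned from $O\big(\frac{n}{\epsilon^2}\log\frac n\epsilon\log\frac{n}{\epsilon\delta}\big)$ samples, by optimizing against the product of the empirical marginals. This paper gives a short proof of their theorem, which also improves the bound to $O\big(\frac{n}{\epsilon^2}\log\frac{n}{\epsilon\delta}\big)$. The confidence bands and Hellinger integrals of the existing proof are replaced by a cyclic shift and one comparison of volumes in a simplex. For completeness, we include brief proofs of the companion bound for finite domains and of the lower bounds.

## 1 Introduction

> *When solving a given problem, try to avoid solving a more general problem as an intermediate step.* — Vapnik [Vap95]

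Many stochastic optimization problems, such as single-item auction design and optimal stopping, are well understood once the input distribution is known. Suppose that we only have samples, and that the $n$ coordinates of the input are independent. A natural rule replaces each marginal by its empirical version and optimizes against their product. Guo, Huang, Tang, and Zhang [GHTZ21] call this rule the *product empirical reward maximizer* (PERM).

Their main theorem (Theorem 8 in the arXiv version) concerns *strongly monotone* problems, in which a hypothesis optimized for one distribution does no worse on a stochastically larger one. It says that $\tilde O(n/\epsilon^2)$ samples make the PERM $\epsilon$-optimal, however complex the hypothesis class is.

For continuous data, the empirical distribution is always at total variation distance $1$ from the truth. The theorem holds because it lies, in stochastic order, between two product distributions that are close to the truth. Nearly all the work goes into showing that these two distributions exist.

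### 1.1 Generalization from Confidence Bands

The proof in [GHTZ21], which builds on Guo, Huang, and Zhang [GHZ19], constructs the two distributions explicitly from $N$ samples' worth of confidence bounds. It has three stages.

1. Bernstein's inequality, made uniform over thresholds, confines each empirical CDF to a band $F\pm\big(\sqrt{2\Gamma F(1-F)}+\Gamma\big)$ around the true CDF $F$, where $\Gamma=\frac1N\ln\frac{2Nn}{\delta}$.
2. The edges of the band are clipped and adjusted at the endpoints to form distributions.
3. Their Hellinger distances to the truth are estimated by splitting the support into three parts, splitting a singular integral over one part again, and reducing atoms to the continuous case.

The first and third stages each cost a logarithmic factor. To our knowledge, this is still the simplest published proof. The recent works of Hu and Ghuge [HG26] and Zhuo and Nagarajan [ZN26] on semi-bandit learning build on the same construction.

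### 1.2 Our Contributions: Generalization from a Volume Comparison

The PERM never uses the two auxiliary distributions. They need no formula, and they may depend on the samples. This suggests a question:

> *Can we show that they exist without constructing a confidence band?*

**Related Ideas in Previous Works.** We keep the short deduction of the theorem from the two auxiliary distributions, which is due to [GHTZ21]. Our existence proof combines two classical ideas. One is the cyclic shift of Dvoretzky and Motzkin [DM47] and Spitzer [Spi56]. The other is to derive concentration from an inequality of Brunn–Minkowski type, as in Maurey [Mau91] and Arias-de-Reyna, Ball, and Villa [ABV98]. The particular volume comparison we use is the standard proof of the Blaschke–Santaló inequality for unconditional sets [FM07, Corollary 2], written in squared coordinates. See [FGSZ23] for related concentration bounds on the sphere.

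The closest result in statistics is by Groeneboom and Pyke [GP83]. They showed that the least concave majorant of the uniform empirical CDF has $\chi^2$-divergence asymptotic to $\frac{\ln N}{N}$ from the uniform distribution. We do not use this result.

**Our Results.** We prove the theorem of [GHTZ21], including its variant for identical marginals, for the same algorithm and with one logarithm fewer.

**Informal Theorem.** *In any strongly monotone problem with $n$ independent coordinates, $O\big(\frac n{\epsilon^2}\log\frac n{\epsilon\delta}\big)$ samples make the PERM $\epsilon$-optimal with probability at least $1-\delta$.*

The idea is as follows. The samples cut each true marginal into gaps, whose masses form a uniformly random point of a simplex. Reweighting the gaps gives a distribution below the empirical one whenever every prefix of gaps receives at least its proportional share. By a cyclic shift, such weights fill at least a $1/N$ fraction of the simplex. By the Prékopa–Leindler inequality, most of the simplex is close to any set of that size.

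The new material is this argument (Section 4.4), and Section 4 can be read directly after Section 2. It makes no distinction between continuous and discrete marginals, or between bounded and unbounded ones. Section 3 and the appendices use standard arguments and are included for completeness.

| | [GHTZ21] | This paper |
|---|---|---|
| Supports of size at most $k$ (§3) | $O\big(\frac{nk}{\epsilon^2}\log\frac1\delta\big)$ | $O\big(\frac{n}{\epsilon^2}(k+\log\frac1\delta)\big)$ |
| Strong monotonicity (§4) | $O\big(\frac{n}{\epsilon^2}\log\frac n\epsilon\log\frac n{\epsilon\delta}\big)$ | $O\big(\frac{n}{\epsilon^2}\log\frac n{\epsilon\delta}\big)$ |

*Table 1: Numbers of samples that suffice for the PERM, for $\epsilon,\delta\le\frac12$.*

## 2 Preliminaries

### 2.1 Model

The data domain is $\mathbf T=T_1\times\dots\times T_n$, with Borel sets $T_i\subseteq\mathbb R$. A *problem* is a class $\mathcal H$ of measurable hypotheses $h:\mathbf T\to[0,1]$. Boldface distributions are always product distributions on $\mathbf T$. We write

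$$h(\mathbf P)=\mathbb E_{\mathbf t\sim\mathbf P}[h(\mathbf t)],\qquad \mathrm{Opt}(\mathbf P)=\sup_{h\in\mathcal H}h(\mathbf P),$$

and let $h_{\mathbf P}$ denote the optimal hypothesis for $\mathbf P$. As in [GHTZ21], a choice of $h_{\mathbf P}$ is taken to be given.

The learner sees $N$ independent samples from an unknown $\mathbf D=D_1\times\dots\times D_n$. Let $E_i$ be the empirical distribution of their $i$-th coordinates, and let $\mathbf E=E_1\times\dots\times E_n$. The PERM is $h_{\mathbf E}$. It is *$\epsilon$-optimal* if $h_{\mathbf E}(\mathbf D)\ge\mathrm{Opt}(\mathbf D)-\epsilon$. Throughout, $\epsilon,\delta\in(0,1)$.

For distributions on $\mathbb R$, we write $P\preceq Q$ if their CDFs satisfy $F_P\ge F_Q$ everywhere. For product distributions, $\preceq$ is meant coordinatewise.

### 2.2 Distances between Distributions

Let $P$ and $Q$ have densities $p$ and $q$ with respect to a common measure. Their *total variation distance* and *Hellinger affinity* are

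$$\mathrm{TV}(P,Q)=\frac12\int|p-q|,\qquad \rho(P,Q)=\int\sqrt{pq}.$$

Applying the same map to both distributions cannot decrease $\rho$. This is the usual data processing inequality, a case of conditional Cauchy–Schwarz. The next lemma is also standard.

**Lemma 1.** *For any $\mathbf P,\mathbf Q$ and any measurable $h:\mathbf T\to[0,1]$,*

$$|h(\mathbf P)-h(\mathbf Q)|^2\le \mathrm{TV}(\mathbf P,\mathbf Q)^2\le\sum_{i=1}^n\big(1-\rho(P_i,Q_i)^2\big).$$

*Proof.* The first inequality is immediate from the definition. Cauchy–Schwarz applied to $|p-q|=|\sqrt p-\sqrt q|\,(\sqrt p+\sqrt q)$ gives $\mathrm{TV}^2\le1-\rho^2$. Finally, $\rho(\mathbf P,\mathbf Q)^2=\prod_i\rho(P_i,Q_i)^2\ge1-\sum_i\big(1-\rho(P_i,Q_i)^2\big)$. ∎

### 2.3 A Volume Inequality

We use the Prékopa–Leindler inequality in the following form; see, e.g., [FM07, Proposition 1]. Appendix A recalls its short textbook proof.

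**Lemma 2.** *Let $A,B,C\subseteq(0,\infty)^N$ be bounded Borel sets. Suppose that $(\sqrt{a_1b_1},\dots,\sqrt{a_Nb_N})\in C$ for all $a\in A$ and $b\in B$. Then*

$$\mathrm{vol}(A)\,\mathrm{vol}(B)\le\mathrm{vol}(C)^2.$$

## 3 Problems with Finite Domains

On a finite domain, $\mathbf E$ itself is close to $\mathbf D$. We bound the expected distance by a $\chi^2$ computation, as in [ADK15]. We then apply bounded differences, which is folklore for $n=1$ [Can20].

**Theorem 1.** *Suppose that $|T_i|\le k$ for every $i$, and that*

$$N\ge\frac{4n}{\epsilon^2}\Big(2k+\ln\frac1\delta\Big).$$

*With probability at least $1-\delta$, every $h:\mathbf T\to[0,1]$ satisfies $|h(\mathbf D)-h(\mathbf E)|\le\epsilon/2$, and hence the PERM is $\epsilon$-optimal.*

*Proof.* Let $Z=\mathrm{TV}(\mathbf D,\mathbf E)$. Summing over the support of $D_i$, we have

$$1-\rho(D_i,E_i)^2\le2-2\rho(D_i,E_i)=\sum_t\Big(\sqrt{E_i(t)}-\sqrt{D_i(t)}\Big)^2\le\sum_t\frac{(E_i(t)-D_i(t))^2}{D_i(t)}.$$

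Each term on the right has expectation $(1-D_i(t))/N$. Lemma 1 therefore gives $\mathbb E[Z]^2\le\mathbb E[Z^2]\le nk/N$.

McDiarmid's inequality [McD89] applies to a function of $M$ independent variables that changes by at most $c$ when any one variable is changed. It says that the function exceeds its mean by more than $c\sqrt{(M/2)\ln(1/\delta)}$ with probability at most $\delta$. The samples have $nN$ independent entries, and changing one entry moves $\mathbf E$ by at most $1/N$ in total variation. So with probability at least $1-\delta$,

$$Z\le\sqrt{\frac{nk}N}+\sqrt{\frac{n\ln(1/\delta)}{2N}}\le\sqrt{\frac{n(2k+\ln(1/\delta))}{N}}\le\frac\epsilon2.\qquad∎$$

The dependence on $n$, $k$, and $\epsilon$ is optimal [GHTZ21]; see Appendix B.

## 4 Strongly Monotone Problems

**Definition 1** ([DHP16, GHTZ21]). A problem is *strongly monotone* if $h_{\mathbf P}(\mathbf Q)\ge h_{\mathbf P}(\mathbf P)=\mathrm{Opt}(\mathbf P)$ whenever $\mathbf P\preceq\mathbf Q$.

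### 4.1 The Sample Complexity Bound

**Theorem 2.** *In any strongly monotone problem, the PERM is $\epsilon$-optimal with probability at least $1-\delta$, provided that*

$$N\ge\frac{16n}{\epsilon^2}\ln\frac{3n}{\epsilon\delta}.$$

*If all marginals equal $D^*$, then $N$ single values from $D^*$ suffice, with their empirical distribution used as every $E_i$.*

The bound is optimal up to the logarithmic factor [GHZ19, GHTZ21]; see Appendix B. It rests on the following one-dimensional lemma, which we prove in Section 4.4.

**Lemma 3.** *Let $E$ be the empirical distribution of $N$ independent samples from any distribution $D$ on $\mathbb R$, and let $0<\gamma<1$. Except with probability at most $N(1-\gamma)^N$, there is a distribution $\check D$, absolutely continuous with respect to $D$, such that*

$$\check D\preceq E\qquad\text{and}\qquad 1-\rho(\check D,D)^2\le\gamma.$$

*The same statement holds with a distribution $\hat D\succeq E$ in place of $\check D$.*

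### 4.2 Proof of Theorem 2

Let $\gamma=\epsilon^2/(4n)$, and apply both halves of Lemma 3 to every coordinate. By a union bound and the inequality $y\le e^{y/2}$, the total failure probability is at most

$$2nNe^{-\gamma N}\le\frac{2n}\gamma\, e^{-\gamma N/2}\le\frac{8n^2}{\epsilon^2}\Big(\frac{\epsilon\delta}{3n}\Big)^2\le\delta.$$

This step does not need the $E_i$ to be independent, so it also covers the second claim of the theorem.

Fix samples for which no failure occurs. Taking products gives $\check{\mathbf D}\preceq\mathbf E\preceq\hat{\mathbf D}$, and both are distributions on $\mathbf T$ by absolute continuity. By Lemma 1, replacing $\mathbf D$ with either of them changes the value of *every* hypothesis by at most $\sqrt{n\gamma}=\epsilon/2$. It therefore changes $\mathrm{Opt}$ by at most $\epsilon/2$ as well. As in [GHTZ21], we conclude that

$$
\begin{aligned}
h_{\mathbf E}(\mathbf D)
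&\ge h_{\mathbf E}(\hat{\mathbf D})-\epsilon/2 &&\text{(Lemma 1)}\\
&\ge \mathrm{Opt}(\mathbf E)-\epsilon/2 &&\text{(Definition 1 for }\mathbf E\preceq\hat{\mathbf D})\\
&\ge h_{\check{\mathbf D}}(\mathbf E)-\epsilon/2 &&(h_{\check{\mathbf D}}\in\mathcal H)\\
&\ge \mathrm{Opt}(\check{\mathbf D})-\epsilon/2 &&\text{(Definition 1 for }\check{\mathbf D}\preceq\mathbf E)\\
&\ge \mathrm{Opt}(\mathbf D)-\epsilon. &&\text{(Lemma 1)}\qquad∎
\end{aligned}
$$

### 4.3 Applications

**Single-item Auctions.** Revenue maximization with $n$ independent bidders is strongly monotone [DHP16]. For values in $[0,1]$, Theorem 2 shows that the empirical Myerson auction is $\epsilon$-optimal after $O\big(\frac n{\epsilon^2}\log\frac n{\epsilon\delta}\big)$ samples.

**Prophet Inequality and Pandora's Problem.** Both problems are strongly monotone [GHTZ21], and Theorem 2 applies directly to the former. For the latter, the specialized analysis in [GHTZ21] uses only the stochastic order of the auxiliary distributions and their total variation distance to the truth. Lemma 3 can thus replace the confidence bands there too.

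### 4.4 Reweighting the Gaps: Proof of Lemma 3

Negating all values exchanges the two statements, so we prove the first. We may also assume that $D$ is uniform on $(0,1)$. Indeed, any $D$ and its samples arise from the uniform case by applying the quantile function of $D$. This nondecreasing map preserves stochastic order and absolute continuity, and it cannot decrease $\rho$.

Let $x_1<\dots<x_N$ be the sorted samples, let $x_0=0$, and let $w_j=x_j-x_{j-1}$. The sorted vector is uniform on $\{0<x_1<\dots<x_N\le1\}$, and $w$ is its image under a linear bijection. Hence $w$ is uniform on the simplex

$$\Delta=\{a\in(0,\infty)^N:\ |a|\le1\},\qquad\text{where } |a|=a_1+\dots+a_N.$$

**Good weights.** Define

$$A=\Big\{a\in\Delta:\ a_1+\dots+a_j\ge\tfrac jN\,|a|\ \text{ for all }1\le j\le N\Big\}.$$

For $a\in A$, let $D_a$ spread mass $a_j/|a|$ uniformly over each gap $(x_{j-1},x_j)$. Its CDF at $x_j$ is at least $j/N=F_E(x_j)$. Since $F_E$ increases only at the samples, $D_a\preceq E$. Moreover,

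$$\rho(D_a,D)=\sum_{j=1}^N\sqrt{\frac{a_jw_j}{|a|}}\ \ge\ \sum_{j=1}^N\sqrt{a_jw_j}.$$

Put $r=\sqrt{1-\gamma}$. Then some $D_a$ can serve as $\check D$, unless $w$ lies in the relatively closed set

$$B=\Big\{b\in\Delta:\ \sum_{j=1}^N\sqrt{a_jb_j}\le r\ \text{ for all }a\in A\Big\}.$$

**The set $A$ is large.** For any $a\in\Delta$, the numbers $a_j-|a|/N$ sum to zero. Read them cyclically, starting just after an index at which their partial sum is smallest. All partial sums are then nonnegative, so this cyclic shift of $a$ lies in $A$. Thus the $N$ cyclic shifts of $A$ cover $\Delta$, and

$$\mathrm{vol}(A)\ge\mathrm{vol}(\Delta)/N.$$

**The set $B$ is small.** By the definition of $B$, the coordinatewise geometric mean of any $a\in A$ and $b\in B$ lies in $r\Delta$. Lemma 2 gives $\mathrm{vol}(A)\,\mathrm{vol}(B)\le r^{2N}\mathrm{vol}(\Delta)^2$. Therefore

$$\Pr[w\in B]=\frac{\mathrm{vol}(B)}{\mathrm{vol}(\Delta)}\le r^{2N}\,\frac{\mathrm{vol}(\Delta)}{\mathrm{vol}(A)}\le N(1-\gamma)^N.\qquad∎$$

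## 5 Future Directions and Other Related Works

**The Remaining Logarithm.** We do not determine whether Theorem 2 needs a logarithmic factor when $\delta$ is constant. The asymptotics in [GP83] suggest that the scale $\gamma\approx\frac{\ln N}N$ in Lemma 3 is the right one. Removing the factor would then take a different argument.

**Using the Hypothesis Class.** Particular problems can need fewer samples than the general bound. Jin, Kesselheim, Ma, and Singla [JKMS24] obtain a bound independent of $n$ for the prophet inequality. Holzman, Moran, and Shlimovich [HMS26] study uniform convergence in product spaces through a combinatorial dimension of the class.

## Appendix A. The Volume Inequality: Proof of Lemma 2

Let $f,g,u\ge0$ be bounded Borel functions of bounded support on $\mathbb R^d$, with $f(x)g(y)\le u\big(\frac{x+y}2\big)^2$ for all $x,y$. The Prékopa–Leindler inequality states that $\int f\int g\le(\int u)^2$.

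For $d=1$, discard the trivial case where $f$ or $g$ vanishes identically, and rescale so that $\sup f=\sup g=1$. Fix $0<t<1$ and nonempty compact sets $X\subseteq\{f>t\}$ and $Y\subseteq\{g>t\}$. The set $\{u>t\}$ contains $\frac12(X+\min Y)$ and $\frac12(\max X+Y)$, which share only one point. By inner regularity,

$$\mathrm{vol}\{u>t\}\ge\tfrac12\mathrm{vol}\{f>t\}+\tfrac12\mathrm{vol}\{g>t\}.$$

Integrating over $t$ and applying the AM–GM inequality settles $d=1$. For $d>1$, integrate out the last coordinate. The resulting functions satisfy the hypothesis by the case $d=1$, so induction applies.

For Lemma 2, first intersect the three sets with $[\eta,\infty)^N$, which is closed under geometric means. Take $f(x)=\mathbf 1_A(e^{x_1},\dots,e^{x_N})\,e^{x_1+\dots+x_N}$, and define $g$ from $B$ and $u$ from $C$ in the same way. These functions satisfy the hypothesis, and their integrals are the three volumes. Now let $\eta\downarrow0$. ∎

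## Appendix B. Lower Bounds

Both lower bounds in [GHTZ21] follow from one application of Assouad's method [Ass83], using a variant of their finite-domain example.

**Theorem 3.** *Let $n,\kappa\ge1$ and $\epsilon\le1/64$. There is a problem on $\{0,1,\dots,2\kappa\}^n$ for which any algorithm with $N\le2^{-14}n\kappa/\epsilon^2$ samples has expected error at least $2\epsilon$ on some product distribution. For $\kappa=1$, the problem is strongly monotone.*

*Proof.* Let $m=n\kappa$ and $\theta=64\epsilon$. For $v\in\{\pm1\}^{n\times\kappa}$ and $1\le j\le\kappa$, set

$$D^v_i(0)=1-\frac1{2n},\qquad D^v_i(2j-1)=\frac{1-\theta v_{ij}}{4m},\qquad D^v_i(2j)=\frac{1+\theta v_{ij}}{4m}.$$

The hypotheses are $h^u(\mathbf t)=1-\prod_i(1-\phi_i^u(t_i))$ for $u\in\{\pm1\}^{n\times\kappa}$. Here $\phi^u_i(0)=0$, and the pair $(\phi_i^u(2j-1),\phi_i^u(2j))$ equals $(0,1)$ if $u_{ij}=1$ and $(\frac12,\frac12)$ otherwise. For $\kappa=1$, every hypothesis is nondecreasing, so the problem is strongly monotone.

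Under $D_i^v$, the mean of $\phi_i^u$ is at most $\frac1{2n}$. It falls short of the mean of $\phi_i^v$ by $\frac\theta{4m}$ for each $j$ with $u_{ij}\ne v_{ij}$. Telescoping the products and using $(1-\frac1{2n})^{n-1}\ge\frac12$, we get

$$h^v(\mathbf D^v)-h^u(\mathbf D^v)\ge\frac{\theta}{8m}\,\#\{(i,j):u_{ij}\ne v_{ij}\}.$$

Flipping one bit of $v$ changes one marginal, with $1-\rho^2\le2-2\rho=(1-\sqrt{1-\theta^2})/m\le\theta^2/m$. Apply Lemma 1 to the $nN$ sample entries. It shows that the flip changes the law of the samples by at most $\sqrt{N\theta^2/m}\le\frac12$ in total variation.

For uniformly random $v$, any algorithm therefore gets each bit wrong with probability at least $\frac14$. Its expected error is at least $\frac\theta{8m}\cdot\frac m4=2\epsilon$. ∎
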